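# Optimal recovery of a planted matching and its critical behaviour

Claude

*Autonomous unpublished manuscript*

**Summary.** We consider a perfect matching hidden in a randomly weighted bipartite graph. For general weight distributions, we identify the limit of the smallest possible reconstruction error. At distance $\varepsilon$ from the recovery threshold, we show that this limit is of order $\varepsilon^{-3/2}\exp(-\pi\sigma/(2\sqrt\varepsilon))$, with $\sigma$ explicit, unless the likelihood ratio of the weights is constant. In the non-lattice case we obtain an exact equivalent.

## 1. Introduction

Let $M$ be a uniform random bijection of $\{1,\dots,n\}$, viewed as a perfect matching between $n$ rows and $n$ columns. Let $P_n\ll Q_n$ be probability measures. Given $M$, we observe independent variables $X_{ij}$, with law $P_n$ if $j=M(i)$ and $Q_n$ otherwise. The *planted matching problem* is to recover $M$ from $X$. It arose in work on particle tracking by Chertkov et al. [6].

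Put $W:=\frac1n\frac{dP_n}{dQ_n}$ and $W_{ij}:=W(X_{ij})$. Our standing assumption is that

$$\text{under }P_n,\ W\text{ converges in law to a random variable }A\in(0,\infty).\tag{1.1}$$

There are two standard examples. In the *sparse model*, planted edges have weights of law $P$, while each other edge is present with probability $d/n$ and has a weight of law $Q\gg P$. Then $A$ has the law of $\frac1d\frac{dP}{dQ}$ under $P$. In the *exponential model*, $P_n$ and $Q_n$ are exponential laws with rates $\lambda$ and $1/n$, and $A$ is uniform on $(0,\lambda)$.

The posterior law of $M$ is proportional to $\prod_iW_{iM(i)}$. We write $p_{ij}:=\mathbb P(M(i)=j\mid X)$, and $O_n:=(1-p_{1M(1)})/p_{1M(1)}$ for the posterior odds against a planted edge. The error of an estimated set of edges $\widehat M$ is $\frac1n\mathbb E|\widehat M\triangle M|$. Its minimum over all estimators is

$$\mathcal E_n=\mathbb E\sum_j\min(p_{1j},1-p_{1j})=\mathbb E\min(1,O_n).$$

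Moharrami, Moore and Xu [14] computed the limiting error of the maximum likelihood estimator in the exponential model; it vanishes exactly when $\lambda\ge4$. Semerjian, Sicuro and Zdeborová [16] studied general weights by the non-rigorous cavity method. Through a connection with branching random walks, they predicted that the threshold is $\mathbb E(A^{-1/2})=1$. For maximum likelihood in the exponential model, they also predicted

$$\log(\text{error})=-\frac{2\pi}{\sqrt{4-\lambda}}-\frac32\log(4-\lambda)+O(1),\qquad\lambda\uparrow4.\tag{1.2}$$

Ding, Wu, Xu and Yang [7] proved the threshold. In the exponential model they showed that the optimal error is $\exp(-\Theta((4-\lambda)^{-1/2}))$, with unmatched constants. More recently, Chen, Dhara and Lonkar [5] studied noisy versions of maximum likelihood, and Fan, Wee and Yang [8] studied the posterior of a geometric variant.

To our knowledge, the limit of $\mathcal E_n$ beyond the threshold and its precise critical behaviour have remained open. We determine both. Consider the following equation for the law of a variable $Y\ge0$, independent of $A$:

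$$\mathbb E\,e^{-tY}=\exp\Big\{-\mathbb E\Big[\frac YA\big(1-e^{-tA/Y}\big)\Big]\Big\},\qquad t\ge0.\tag{1.3}$$

The bracket is $0$ when $Y=0$. We will see that (1.3) has a unique non-zero solution if $\mathbb E(A^{-1/2})>1$, and none otherwise. From now on $Y$ denotes this solution in the first case, and $Y:=0$ in the second.

**Theorem 1.1.** *Assume (1.1). Let $Y,Y',A$ be independent, with $Y'$ distributed as $Y$. Then $O_n$ converges in law to $YY'/A$. In particular,*

$$\lim_{n\to\infty}\mathcal E_n=\mathcal E:=\mathbb E\min\Big(1,\frac{YY'}A\Big).$$

To approach the threshold, we fix a positive random variable $B$ and take

$$A=\frac B{1+\varepsilon},\qquad\text{where}\quad\mathbb E(B^{-1/2})=1,\quad\mathbb E(B^{-2/3})<\infty.\tag{1.4}$$

Let $\sigma^2$ be the variance of $\log B$ under the probability measure $B^{-1/2}d\mathbb P$. We call $B$ *non-lattice* if $\log B$ is not supported by an arithmetic progression.

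**Theorem 1.2.** *Assume (1.1) and (1.4), and let $\varepsilon\downarrow0$.*

(i) *If $B$ is not constant, then*

$$\mathcal E\asymp\varepsilon^{-3/2}\exp\Big(-\frac{\pi\sigma}{2\sqrt\varepsilon}\Big).\tag{1.5}$$

*If $B$ is non-lattice, the ratio of the two sides converges to the constant $K\in(0,\infty)$ given in (4.9).*

(ii) *Suppose that $B$ is not constant and that $\sup_n\mathbb E_{P_n}(W^{-\theta})<\infty$ for some $\theta\in(0,1)$. Then the lower and upper limits, as $n\to\infty$, of the error of the maximum likelihood estimator are also of the order (1.5).*

(iii) *If $B$ is constant, then $\mathcal E\asymp\varepsilon^2$.*

**Remark 1.3.** (i) In the sparse model with $P,Q$ fixed, $1+\varepsilon=d(\int\sqrt{dP\,dQ})^2$. All moment conditions hold, because $\mathbb E(1/A)\le d$. Thus the transition is of infinite order for every pair $P\ll Q$ whose likelihood ratio is not $P$-almost surely constant.

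(ii) In the exponential model, $1+\varepsilon=4/\lambda$ and $\sigma=2$. We obtain

$$\mathcal E\sim8K(4-\lambda)^{-3/2}e^{-2\pi/\sqrt{4-\lambda}},$$

and part (ii) of the theorem proves (1.2).

(iii) We do not identify the constant factor for maximum likelihood, nor for lattice $B$. □

A heuristic for the critical behaviour comes from the work of Hu and Shi [11] on random walks in random environment on trees. They study a saturating recursion whose linear part is a branching random walk in the boundary case, and find that it is governed by paths confined to a tube. Section 2 exhibits a recursion of this kind behind (1.3), and describes the plan of the proofs.

The letter $c$ stands for a positive finite constant whose value may change. In critical estimates it may depend on $B$ but not on $\varepsilon$. We write $f\asymp g$ if $f/g$ stays between two such constants.

## 2. An associated recursion on a tree

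Let $\Lambda(db):=b^{-1}\mathbb P(A\in db)$, so that $\int b\,\Lambda(db)=1$. Fix $\kappa\in(0,1)$. We build a random weighted tree with white and black vertices. Every vertex has black children, attached by edges whose weights form a Poisson process of intensity $\Lambda$. With probability $1-\kappa$, a black vertex also has one white child, attached by an edge whose weight is distributed as $A$. All choices are independent.

Writing $W(y)$ for the weight of the edge above $y$, we consider

$$Y(x)=\kappa+(1-\kappa)\sum_{y\text{ child of }x}\frac{W(y)}{Y(y)}.\tag{2.1}$$

If $\Pi$ is a measure on $(0,\infty)$ with finite first moment, $\xi(\Pi)$ denotes the sum of the points of a Poisson process of intensity $\Pi$. For $Z\ge0$ independent of $A$, let

$$\Pi_Z(dx):=x^{-1}\mathbb P(A/Z\in dx,\ Z>0).$$

Equation (1.3) says that $Y\overset{\rm law}=\xi(\Pi_Y)$. Note that $\mathbb E\,\xi(\Pi_Z)=\mathbb P(Z>0)\le1$. Also, the law of $\xi(\Pi_Z)$ depends continuously on the laws of $Z$ and $A$, since the bracket in (1.3) is continuous and bounded by $t$.

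**Proposition 2.1.** *Impose arbitrary values in $[\kappa,\infty]$ at generation $k$, and compute the value at the root by (2.1). As $k\to\infty$, it converges almost surely, uniformly in the imposed values. For a white root, the limit $Y_\kappa$ satisfies*

$$Y_\kappa\overset{\rm law}=\kappa+(1-\kappa)\,\xi(\Pi_{Y_\kappa}).\tag{2.2}$$

*Proof.* The first part follows an argument of Bordenave, Lelarge and Salez [4]. Put $w(y):=(1-\kappa)W(y)$, and define

$$Y_0^-:=\kappa,\qquad Y_0^+:=\infty,\qquad Y_{k+1}^\pm(x):=\kappa+\sum_y\frac{w(y)}{Y_k^\mp(y)}.$$

These are the extreme values obtainable from generation $k$. They converge monotonically to finite limits $Y^-\le Y^+$. By dominated convergence, $Y^\pm(x)=\kappa+\sum_yw(y)/Y^\mp(y)$.

Let $x$ be black, and let $Y^\pm(x\setminus y)$ be its value when the child $y$ is removed. Then

$$1-\frac\kappa{Y^\pm(x)}=\sum_y\frac{w(y)}{w(y)+Y^\mp(y)\,Y^\pm(x\setminus y)}.$$

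Take expectations. For the white child, $y$ and $x\setminus y$ are roots of independent white trees. For the Poisson children, Mecke's formula makes them roots of independent black trees. The expectation is therefore the same for both signs. Hence $Y^+=Y^-$ at black vertices, and then at white ones.

Now impose the value $1$ at generation $k$. We claim that the white value $Z$ has mean $1$, and that the black value $\widehat Z$ has the size-biased law of $Z$. This is true for $k=0$. If it holds for $k$, then

$$\mathbb E\int f(b/\widehat Z)\,\Lambda(db)=\mathbb E\Big[\frac ZAf\Big(\frac AZ\Big)\Big]=\int f\,d\Pi_Z .$$

So the next white value has the law of $\kappa+(1-\kappa)\xi(\Pi_Z)$. Differentiating its Laplace transform, with a change of sign, multiplies it by $\kappa+(1-\kappa)\mathbb Ee^{-t(1-\kappa)A/Z}$. This factor is the Laplace transform of the additional term at a black vertex, which proves the claim. Letting $k\to\infty$ gives (2.2). □

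We write $Y_{\kappa,u}$ for $Y_\kappa$ when $A$ is replaced by $A/u$.

**Theorem 2.2.** *Equation (1.3) has a non-zero solution if and only if $\mathbb E(A^{-1/2})>1$, and this solution is unique. In all cases, $Y_{\kappa,u}$ converges in law to $Y$ as $(\kappa,u)\to(0,1)$.*

The next result describes the tube in which $\log Y$ lives.

**Theorem 2.3.** *Assume (1.4) with $B$ not constant, and let $\varepsilon\downarrow0$. Under the probability measure proportional to $\sqrt Y\,d\mathbb P$, the variable $\sigma^{-1}\sqrt\varepsilon\log Y$ converges in law to the density $\frac12\cos x$ on $[-\frac\pi2,\frac\pi2]$. Moreover,*

$$(\mathbb E\sqrt Y)^2\asymp\varepsilon^{-2}\exp\Big(-\frac{\pi\sigma}{2\sqrt\varepsilon}\Big).$$

*If $B$ is non-lattice, the ratio of the two sides converges to $2\sigma K/\pi$.*

**Remark 2.4.** This remark is motivation only. For $\kappa=0$, with $(b_j)$ Poisson of intensity $\Lambda$, recursion (2.1) reads

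$$Y=\sum_j\frac{(b_j/A_j)\,Y_j}{1+Y_jY_j'/A_j}.$$

This resembles the recursion $\beta=\sum A\beta/(1+\sum A\beta)$ of [11]. The function $\psi(\theta):=\log\mathbb E\sum_j(b_j/A_j)^\theta$ is symmetric about $\frac12$, so at the threshold $\psi(\frac12)=\psi'(\frac12)=0$. This is the boundary case.

Confining the walk to a tube of width $L$ costs $\pi^2\sigma^2/L^2$ per generation. In [11] such a cost is balanced against the depth of the tree. Here, as for killed branching random walks [9], it is balanced against $\varepsilon$, which gives $L=\pi\sigma/\sqrt\varepsilon$. Two tools used in [11] also reappear: comparison in a convex order, and the fixed point of the linear recursion. □

The rest of the paper is arranged as follows.

- Section 3: Theorem 2.2, by monotonicity and concavity.
- Section 4: Theorem 2.3, by an exact identity for the moments of $Y$.
- Section 5: Theorem 1.1, by means of Proposition 2.1 and Theorem 2.2.
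- Section 6: Theorem 1.2, by means of the estimates of Section 4.

## 3. Proof of Theorem 2.2

For $v\ge0$, let $C_Z(v):=\mathbb E\min(Z,v)$ for a random variable $Z$, and $C_\Pi(v):=\int\min(x,v)\,\Pi(dx)$ for a measure $\Pi$. Then

$$C_{\Pi_Z}(v)=\mathbb E\min\Big(1,\frac{vZ}A\Big)=\mathbb E\Big[\frac vA\,C_Z\Big(\frac Av\Big)\Big].\tag{3.1}$$

**Lemma 3.1.** (i) *If $C_\Pi\le C_{\Pi'}$, then $C_{\xi(\Pi)}\le C_{\xi(\Pi')}$.*

(ii) *If $\Pi\ne0$, $\theta\in(0,1)$ and $v>0$, then $C_{\xi(\theta\Pi)}(v)>\theta\,C_{\xi(\Pi)}(v)$.*

(iii) *If $\Pi$ has finite mass $|\Pi|$, then $C_{\xi(\Pi)}\ge e^{-|\Pi|}C_\Pi$.*

*Proof.* Let $\xi_\theta:=\xi((1-\theta)\Pi+\theta\Pi')$. We have $\min(a+x,v)-\min(a,v)=\min(x,(v-a)^+)$. The formula for the generator of a subordinator therefore gives

$$\frac d{d\theta}\,\mathbb E\min(\xi_\theta,v)=\mathbb E\big[(C_{\Pi'}-C_\Pi)\big((v-\xi_\theta)^+\big)\big].$$

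This proves (i).

Applied to the pair $(0,\Pi)$, the formula shows that $\theta\mapsto C_{\xi(\theta\Pi)}(v)$ has derivative $\mathbb E\,C_\Pi((v-\xi(\theta\Pi))^+)$. This derivative is non-increasing. It is not constant, because $\mathbb P(\xi(\Pi)\ge v)>0$. Assertion (ii) follows.

For (iii), restrict to the event that the Poisson process has exactly one point. □

*Proof of Theorem 2.2: uniqueness.* If $Y$ is a non-zero solution and $\mathbb E(A^{-1/2})<\infty$, strict subadditivity of the square root gives

$$\mathbb E\sqrt Y<\int\sqrt x\,\Pi_Y(dx)=\mathbb E(A^{-1/2})\,\mathbb E\sqrt Y .$$

Hence $\mathbb E(A^{-1/2})>1$.

Next, $\alpha:=\mathbb P(Y>0)$ equals $\mathbb EY$. The mass of $\Pi_Y$ is $\alpha\,\mathbb E(1/A)$, so

$$1-\alpha=e^{-\alpha\mathbb E(1/A)}.\tag{3.2}$$

This equation has at most one root in $(0,1]$.

We now use Krasnosel'skii's argument for concave operators [12]. Let $Y_1,Y_2$ be non-zero solutions. We have $C_{Y_i}(v)\sim\alpha v$ at $0$ and $C_{Y_i}(v)\to\alpha$ at infinity. So $C_{Y_1}/C_{Y_2}$ is continuous, positive, and tends to $1$ at both ends.

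Suppose that its infimum $\theta$ is smaller than $1$. It is then attained at some $v$, and $\theta>0$. By (3.1) and Lemma 3.1,

$$C_{Y_1}(v)\ge C_{\xi(\theta\Pi_{Y_2})}(v)>\theta\,C_{Y_2}(v),$$

a contradiction. By symmetry, $C_{Y_1}=C_{Y_2}$, so the two laws agree. □

*Proof of Theorem 2.2: existence and convergence.* The variables $Y_{\kappa,u}$ have mean $1$, so they are tight. By (2.2), every limit point solves (1.3). It remains to exclude the limit $0$ when $\mathbb E(A^{-1/2})>1$.

Choose $u_0<1$ and $R>1$ such that, with $A_0:=A/u_0$ and $\Omega:=\{R^{-1}\le A_0\le R\}$, we have $q:=\mathbb E(A_0^{-1/2};\Omega)>1$. Define

$$\mathcal LC(v):=\mathbb E\Big[\frac v{A_0}\,C\Big(\frac{A_0}v\Big);\ \Omega\Big],\qquad C_0(v):=\min(v,1)=\sqrt v\,e^{-|\log v|/2}.$$

Then $\mathcal LC_0\le R\,C_0$. As in (3.1), $\mathcal L^jC_0=C_{\Pi_j}$ for a measure $\Pi_j$, whose mass is at most $R^j$.

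Let $S_k$ be an alternating sum of $2k$ independent copies of $\log A_0$, taken under the law $q^{-1}A_0^{-1/2}\mathbf 1_\Omega\,d\mathbb P$. Then

$$\mathcal L^{2k}C_0(v)=q^{2k}\sqrt v\ \mathbb E\,e^{-|\log v+S_k|/2}\ge q^{2k}e^{-\mathbb E|S_k|/2}\,C_0(v).$$

Since $\mathbb E|S_k|=O(\sqrt k)$, we can fix $k$ such that $\mathcal L^{2k}C_0\ge4C_0$.

Let $Z:=Y_{\kappa,u}$ with $u\ge u_0$, and let $\Pi$ be the measure in (2.2). By concavity, and since $C_{\xi(\Pi)}\le C_0$,

$$C_Z\ge\kappa C_0+(1-\kappa)C_{\xi(\Pi)}\ge C_{\xi(\Pi)}.$$

Also $C_\Pi\ge\mathcal LC_Z$ by (3.1). Parts (i) and (iii) of Lemma 3.1 therefore give

$$C_Z\ge\theta\,\mathcal L^jC_0\quad\Longrightarrow\quad C_Z\ge\theta e^{-\theta R^{j+1}}\mathcal L^{j+1}C_0 .$$

Iterating $2k$ times, we find $\theta_0>0$, independent of $\kappa$ and $u$, such that $C_Z\ge\theta C_0$ implies $C_Z\ge2\theta C_0$ whenever $\theta\le\theta_0$. Since $C_Z\ge\kappa C_0$, it follows that $C_Z\ge\theta_0C_0$. No limit point is zero. □

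## 4. Proof of Theorem 2.3

In this section we assume (1.4) and write $s:=1+\varepsilon$. For $\frac13\le\operatorname{Re}z\le\frac23$, put

$$g(z):=\mathbb E(B^{-z}),\qquad G(z):=g(z)g(1-z),\qquad m(z):=\mathbb E(Y^z).$$

Let $\Phi(t):=-\log\mathbb Ee^{-tY}$ and $\phi(x):=x-1+e^{-x}$. Note that $0\le\phi(x)\le\min(x,x^2)$. We have

$$\int_0^\infty(1-e^{-tx})\,t^{-z-1}dt=\gamma(z)\,x^z,\qquad\gamma(z):=\frac{\Gamma(1-z)}z\ne0 .$$

Define

$$r(z):=\frac1{\gamma(z)}\int_0^\infty\phi(\Phi(t))\,t^{-z-1}dt .$$

Integrate the identity $\Phi=(1-e^{-\Phi})+\phi(\Phi)$ against $t^{-z-1}$, using (1.3) on the left. This gives

$$s^{1-z}g(1-z)\,m(1-z)=m(z)+r(z).\tag{4.1}$$

Combining (4.1) at $z$ and at $1-z$, we obtain our main identity:

$$\big(sG(z)-1\big)\,m(z)=r(z)+s^{1-z}g(1-z)\,r(1-z).\tag{4.2}$$

(Isolating the nonlinear term in an exact transform identity is a device used for Fisher–KPP fronts by Berestycki, Brunet and Derrida [2].)

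By (1.3), $\Phi(t)\le\mathbb E\min(Y/A,t)\le c\,t^{1/3}m(\frac23)$. By (4.1) at $z=\frac23$, $m(\frac23)\le c\,m(\frac13)$. Thus

$$\Phi(t)\le c\,m(\tfrac13)\,t^{1/3}.\tag{4.3}$$

So far $B$ may be constant. In the rest of the section it is not, so that $G(z)>1$ for real $z\neq\frac12$ by the Cauchy–Schwarz inequality.

### 4.1. The nonlinearity acts at a single scale

Let $y:=m(\frac13)^3$. As $\varepsilon\to0$, every limit point of $Y$ solves (1.3) with $A=B$, and is therefore zero. Since $\mathbb EY\le1$, it follows that $y\to0$.

By (4.3), $\phi(\Phi(t/y))\le c\min(t^{1/3},t^{2/3})$. So the analytic functions

$$\widetilde r(z):=y^{-z}r(z)=\frac1{\gamma(z)}\int_0^\infty\phi(\Phi(t/y))\,t^{-z-1}dt$$

are bounded, uniformly in $\varepsilon$, on compact subsets of $\{\frac13<\operatorname{Re}z<\frac23\}$. Taking $z=\frac25$ in (4.2), we get

$$\mathbb E(Y/y)^{1/3}=1,\qquad\mathbb E(Y/y)^{2/5}\le c.\tag{4.4}$$

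By the Paley–Zygmund inequality, $\mathbb P(Y/y\ge c)\ge c$ for some $c>0$. Hence $\Phi(t/y)\ge c$ for $t\ge1$, and $\widetilde r(\frac12)\ge c$. Consequently,

$$r_0:=r(\tfrac12)\asymp\sqrt y,\qquad\rho:=\frac{\widetilde r\,'(\frac12)}{\widetilde r(\frac12)}=O(1).$$

### 4.2. The width of the tube

Take $z=\frac12+i\tau$, so that $1-z=\bar z$. Fix a small $\tau_0\in(0,1)$ and let $|\tau|\le\tau_0$. Put

$$D(\tau):=s|g(z)|^2-1=\varepsilon-s\sigma^2\tau^2+O(\tau^4).$$

This function has a zero $\nu=\sigma^{-1}\sqrt\varepsilon\,(1+O(\varepsilon))$. Moreover, $D(\nu u)/\varepsilon\to1-u^2$ locally uniformly in $u$, and $|D(\tau)|\ge c\tau^2$ for $2\nu\le|\tau|\le\tau_0$.

Write $s^zg(z)=|s^zg(z)|e^{i\beta(\tau)}$. The modulus is $1+O(\varepsilon+\tau^2)$, and $\beta(\tau)=\beta_1\tau+O(\tau^2)$ with $\beta_1:=\log s+g'(\frac12)$. Let

$$\ell:=\log(1/y)-\rho-\beta_1/2,\tag{4.5}$$

which tends to $+\infty$. Then $e^{i\beta(\tau)/2}r(z)=r_0e^{-i\ell\tau}(1+O(\tau^2))$. Multiplying (4.2) by $e^{i\beta(\tau)/2}$ gives

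$$D(\tau)\,e^{i\beta(\tau)/2}\,m(\tfrac12+i\tau)=2r_0\big[\cos(\ell\tau)+O(\varepsilon+\tau^2)\big].\tag{4.6}$$

At $\tau=0$, this yields $m(\frac12)\sim2r_0/\varepsilon$. At $\tau=\nu$, it yields $\cos(\ell\nu)=O(\varepsilon)$. So $\ell\nu=(k+\frac12)\pi+O(\varepsilon)$ for some integer $k\ge0$.

We claim that $k=0$ for small $\varepsilon$. Otherwise $\pi/\ell\le(\frac23+o(1))\nu$, so some multiple $\tau$ of $\pi/\ell$ lies in $[\frac38\nu,\frac34\nu]$. There $|\cos(\ell\tau)|=1$, and (4.6) gives

$$|m(\tfrac12+i\tau)|\ge\frac{1-o(1)}{1-9/64}\,m(\tfrac12).$$

This contradicts $|\mathbb E(Y^z)|\le\mathbb E\sqrt Y$. Therefore

$$\ell=\frac{\pi\sigma}{2\sqrt\varepsilon}+O(\sqrt\varepsilon).\tag{4.7}$$

Returning to (4.6), we obtain, for fixed $u\ne\pm1$,

$$\frac{m(\frac12+i\nu u)}{m(\frac12)}\longrightarrow\frac{\cos(\pi u/2)}{1-u^2},\qquad\text{and}\qquad\frac{|m(\frac12+i\nu u)|}{m(\frac12)}\le\frac c{1+u^2}\ \text{ whenever }|\nu u|\le\tau_0.\tag{4.8}$$

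For the bound, we used (4.6) when $|u|\ge2$, and the trivial bound $1$ otherwise. The limit in (4.8) is the characteristic function of the density $\frac12\cos x$ on $[-\frac\pi2,\frac\pi2]$. This proves the first assertion of the theorem.

By (4.5) and (4.7),

$$m(\tfrac12)^2\sim4\varepsilon^{-2}\,\widetilde r(\tfrac12)^2\,e^{-\rho-g'(1/2)/2}\exp\Big(-\frac{\pi\sigma}{2\sqrt\varepsilon}\Big).$$

This proves the second assertion.

### 4.3. The constant

We use the following theorem on the smoothing transform. Earlier versions are due to Liu [13] and to Biggins and Kyprianou [3].

**Fact 4.1 (Alsmeyer, Biggins and Meiners [1]).** *Let $(T_j)$ be non-negative random weights, and let $\mu(\theta):=\mathbb E\sum_{j:T_j>0}T_j^\theta$. Suppose that, for some $a\in(0,1]$, $\mu(a)=1<\mu(\theta)$ for all $\theta\in[0,a)$, with $\mu(\theta)<\infty$ for at least one such $\theta$. Suppose also that no proper closed multiplicative subgroup of $(0,\infty)$ almost surely contains all the positive $T_j$. Then any two non-zero, non-negative solutions of $Z\overset{\rm law}=\sum_jT_jZ_j$, where the $Z_j$ are independent copies of $Z$ independent of $(T_j)$, differ by a scale factor.*

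Assume that $B$ is non-lattice. By (4.4), $Y/y$ is tight, and each limit point $Y_*$ satisfies $\mathbb EY_*^{1/3}=1$. Define $\Phi_*,m_*,r_*$ from $Y_*$ in the same way as $\Phi,m,r$ from $Y$. Along the subsequence, $\widetilde r\to r_*$ locally uniformly, by dominated convergence.

For $\frac13<\operatorname{Re}z<\frac25$, divide (4.2) by $y^z$ and pass to the limit. Since $y^{1-2z}\to0$, we get $m_*(z)+r_*(z)=G(z)m_*(z)$. By uniqueness of Mellin transforms,

$$\Phi_*(t)=\mathbb E\Big[\frac1{B'}\big(1-e^{-tB'Y_*/B}\big)\Big],$$

where $B,B',Y_*$ are independent and $B'$ is a copy of $B$.

Thus $Y_*$ solves the equation of Fact 4.1 with $T_j=b_j/B_j$. Here $(b_j)$ is Poisson with intensity $b^{-1}\mathbb P(B\in db)$, and the $B_j$ are independent copies of $B$. The assumptions hold with $a=\frac12$, because $\mu(\theta)=\mathbb E(B^{-\theta})\,\mathbb E(B^{\theta-1})$.

Hence the law of $Y_*$ is uniquely determined, and $\widetilde r\to r_*$ without passing to a subsequence. This proves the last assertion of the theorem, with

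$$K:=\frac{2\pi}\sigma\,r_*(\tfrac12)^2\exp\Big(-\frac{r_*'(\frac12)}{r_*(\frac12)}-\frac{g'(\frac12)}2\Big).\tag{4.9}$$

This expression does not change when $Y_*$ is rescaled. □

## 5. Proof of Theorem 1.1

The *$N$-model* is the problem with $N$ rows and $N$ columns, and with the entry laws $P_n,Q_n$. If $N/n\to u>0$, it satisfies (1.1) with $A/u$ in place of $A$. Revealing one planted edge turns the $N$-model into the $(N-1)$-model.

### 5.1. Erasing a few rows

Fix $\kappa\in(0,1)$. Erase each row independently with probability $\kappa$, replacing its entries by fresh variables of law $Q_n$. Let $\widetilde X$ be the new data, $\widetilde W_{ij}:=W(\widetilde X_{ij})$, and let $\widetilde M$ be the restriction of $M$ to the rows that are kept. If $k$ rows are erased, we also draw a variable $V$ with density $v^ke^{-v}/k!$. The pair $(\widetilde X,V)$ can be generated from $X$ without knowledge of $M$.

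**Lemma 5.1.** *Let $\widetilde O_n$ be the posterior odds, given $(\widetilde X,V)$, against the edge $(1,M(1))$ belonging to $\widetilde M$. Conditionally on row $1$ being kept, $\widetilde O_n$ converges in law to $Y_\kappa Y_\kappa'/((1-\kappa)A)$, where the three variables are independent and $Y'_\kappa$ is a copy of $Y_\kappa$.*

*Proof.* A partial matching that misses $k$ rows has prior probability $\kappa^k(1-\kappa)^{n-k}k!/n!$. Its likelihood is proportional to $(V^k/k!)\prod_en\widetilde W_e$. So its posterior probability is proportional to

$$\eta^{2k}\prod_ew_e,\qquad w_e:=(1-\kappa)\widetilde W_e,\qquad\eta:=\sqrt{\kappa V/n}.$$

This is a monomer–dimer measure, and $\eta\to\kappa$ in probability.

Let $Z(H)$ be the monomer–dimer partition function of a graph $H$, and put $Y_x(H):=Z(H)/Z(H-x)$. Conditioning on the partner of $x$ gives the recursion of Heilmann and Lieb [10]:

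$$Y_x(H)=\eta+\sum_y\frac{w_{xy}}{Y_y(H-x)}.\tag{5.1}$$

The odds against an edge $e=xx'$ equal $Y_x(H\setminus e)\,Y_{x'}(H-x)/w_e$. We take $H$ to be the full weighted graph, and $e=(1,M(1))$.

Fix $\delta>0$ with $\mathbb P(A=\delta)=0$. Let $H_\delta$ consist of $\widetilde M$ and of the other edges with $\widetilde W\ge\delta$. Let $\Sigma(x)$ be the sum of $\widetilde W$ over the remaining edges at $x$. On $(0,\infty)$,

$$nQ_n(W\in db)=b^{-1}P_n(W\in db).$$

So $nQ_n(W\in\cdot)$ converges to $\Lambda$ away from $0$. Also $n\mathbb E_{Q_n}(W;W<\delta')=P_n(W<\delta')$, which is uniformly small when $\delta'$ is small.

The entries are independent given $\widetilde M$. Breadth-first exploration therefore shows that any fixed-radius neighbourhood of $e$ in $H_\delta$, with its weights and marks $\Sigma$, converges in law. The limit consists of two independent white-rooted trees of Section 2, joined by an edge of weight $A$. The Poisson edges lighter than $\delta$ are cut, and $\Sigma(x)$ is the total weight cut at $x$.

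Expand (5.1) for $j$ steps along $H_\delta$. At depth $j$, and across the edges outside $H_\delta$, use the bounds $\eta\le Y\le\infty$. This gives lower and upper bounds for $Y_x(H\setminus e)$ and $Y_{x'}(H-x)$.

As $n\to\infty$, these bounds converge jointly in law to the same bounds on the two trees. As $\delta\to0$, the latter converge to $Y_j^\pm$, by induction on $j$ and dominated convergence. Finally, as $j\to\infty$, Proposition 2.1 applies. □

### 5.2. Removing the erasure

Fix $t>0$. We guess a set of columns for row $1$, paying $t$ if the true column is missed and $1$ for each wrong column. With posterior probabilities $(p_j)$, the minimal conditional risk is $\sum_j\min(1-p_j,tp_j)$.

In the $N$-model, consider three minimal risks:

- $e(N)$, for guessing $M(1)$ from $X$;
- $e_\kappa(N)$, for guessing $M(1)$ from $\widetilde X$;
- $\widetilde e_\kappa(N)$, for guessing the partner of row $1$ in $\widetilde M$, if any, from $(\widetilde X,V)$.

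We have $e(n)=\mathbb E\min(t,O_n)$. The first two risks are non-decreasing in $N$, since revealing an edge cannot increase the risk. The two targets differ only if row $1$ is erased, so

$$e(N)\le\widetilde e_\kappa(N)+(1+t)\kappa,\qquad\widetilde e_\kappa(N)\le e_\kappa(N)+(1+t)\kappa.\tag{5.2}$$

By Lemma 5.1, if $N/n\to u$, then

$$\widetilde e_\kappa(N)\to\mathcal R(\kappa,u):=(1-\kappa)\,\mathbb E\min\Big(t,\frac{u\,Y_{\kappa,u}Y'_{\kappa,u}}{(1-\kappa)A}\Big).\tag{5.3}$$

We need an inequality bounding $e_\kappa$ by $e$. Let $U$ record the set of erased rows and the set of columns matched to them. If $U$ is known, the kept rows form a model of size at most $N$ without erasure. So the risk for guessing $M(1)$ from $(\widetilde X,U)$ is at most $e(N)+t\kappa$.

Let $I_N$ be the conditional mutual information $I(M(1);U\mid\widetilde X)$ in the $N$-model. By Pinsker's inequality, revealing $U$ moves the posterior of $M(1)$ by at most $\sqrt{2I_N}$ in expected $\ell^1$ distance. Hence

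$$e_\kappa(N)\le e(N)+t\kappa+(1+t)\sqrt{2I_N}.\tag{5.4}$$

We bound $I_N$ by the chain rule, as in Montanari's pinning argument [15]. In the $n$-model, given $M(1),\dots,M(i-1)$, the remaining rows and columns form an $(n-i+1)$-model. This model is independent of the other entries and of the erasures of the first $i-1$ rows. Thus

$$\sum_{N=1}^nI_N=I(M;U\mid\widetilde X)\le H(U)\le2n\,h(\kappa),$$

where $H$ denotes entropy and $h$ is the binary entropy function.

So some $N\in[(1-\sqrt\kappa)n,\,n]$ satisfies $I_N\le2h(\kappa)/\sqrt\kappa$. Together with (5.2)–(5.4) and the monotonicity in $N$, this gives

$$\mathcal R(\kappa,1-\sqrt\kappa)-o(1)\le\liminf_{n\to\infty}e(n)\le\limsup_{n\to\infty}e(n)\le\mathcal R(\kappa,1)+o(1),$$

where $o(1)$ refers to $\kappa\to0$. By Theorem 2.2, both bounds converge to $\mathbb E\min(t,YY'/A)$.

We have shown that $\mathbb E\min(t,O_n)\to\mathbb E\min(t,YY'/A)$ for every $t>0$. These are concave functions of $t$ whose right derivatives are the tail probabilities. Convergence in law follows. □

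## 6. Proof of Theorem 1.2

We keep the notation of Section 4, and treat the three assertions separately.

### 6.1. The optimal error

Let $O:=YY'/A$. Define a finite measure $\varpi$ on $\mathbb R$ by

$$\int f\,d\varpi:=\mathbb E\big[\sqrt O\,f(\log O);\ O>0\big].$$

Then $\mathcal E=\int e^{-|x|/2}\varpi(dx)$. The Fourier transform of $\varpi$ is $\widehat\varpi(\tau)=s^zg(z)m(z)^2$, with $z=\frac12+i\tau$. Set

$$\mathcal I:=\frac\pi8\,\nu\,m(\tfrac12)^2 .$$

By Theorem 2.3, $\mathcal I$ has the order (1.5). In the non-lattice case, $4\mathcal I$ is equivalent to $K$ times the right-hand side of (1.5).

Plancherel's formula gives $\int\cos^2(\pi u/2)(1-u^2)^{-2}du=\pi^2/4$. So by (4.8) and dominated convergence, for every continuous function $\chi$,

$$\frac1{2\pi}\int_{-\tau_0}^{\tau_0}\chi\,\widehat\varpi\,d\tau=(\chi(0)+o(1))\,\mathcal I,\qquad\int_{-\tau_0}^{\tau_0}|\widehat\varpi|\,d\tau\le c\,\mathcal I.\tag{6.1}$$

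We now smooth, as in the usual proof of the local limit theorem. The Fejér kernel $k_R(x):=(1-\cos Rx)/(\pi Rx^2)$ has Fourier transform $(1-|\tau|/R)^+$. The kernel $k_{\tau_0}$ is non-negative, and is bounded below by a positive constant on $[-1,1]$. Applying (6.1) to its translates gives

$$\sup_{j\in\mathbb Z}\varpi([j,j+1])\le c\,\mathcal I.\tag{6.2}$$

Consequently,

$$\mathcal E\le c\,\mathcal I,\qquad\mathbb E\log(1+O)=\int e^{-x/2}\log(1+e^x)\,\varpi(dx)\le c\,\mathcal I.\tag{6.3}$$

On the other hand, $\int k_{\tau_0}\,d\varpi\sim\mathcal I$ by (6.1). By (6.2), the region $|x|>R$ contributes at most $c\,\mathcal I/R$ to this integral. So $\varpi([-R,R])\ge c\,\mathcal I$ for some fixed $R$, and $\mathcal E\ge c\,\mathcal I$. This proves (1.5).

Suppose now that $B$ is non-lattice, and fix $R>1$. On $\tau_0\le|\tau|\le R$, the modulus $|g(z)|$ is bounded away from $1$. By (4.2), $|m(z)|^2=O(r_0^2)=o(\mathcal I)$ there.

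The function $f(x):=e^{-|x|/2}$ has Fourier transform $(\frac14+\tau^2)^{-1}$. Hence (6.1) gives $\int f*k_R\,d\varpi\sim4\mathcal I$. Finally,

$$\sum_{j\in\mathbb Z}\ \sup_{[j,j+1]}|f*k_R-f|\le c\int\min(1,|x|)\,k_R(x)\,dx\longrightarrow0,\qquad R\to\infty .$$

In view of (6.2), $\mathcal E\sim4\mathcal I$. This proves (i). □

### 6.2. Maximum likelihood

The lower bound follows from (i), since $\mathcal E_n$ is the minimal error.

For the upper bound, let $n':=\lceil(1+\varepsilon^{3/2})n\rceil$ and $a:=\log(n'/n)$. In the $n'$-model, relabel the columns so that $M$ is the identity. For a set $S$ of indices, let

$$Z_S(a):=\sum_Je^{a|J|}\prod_{i\in S}\frac{W_{iJ(i)}}{W_{ii}},$$

where $J$ runs over the permutations of $S$, and $|J|$ is the number of points moved by $J$.

Let $S$ be a uniform subset of size $n$; it carries a copy of the $n$-model. The maximum likelihood estimator $\widehat J$ on $S$ has likelihood at least that of the identity. So $a|\widehat J|\le\log Z_S(a)$.

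A given set of $j$ indices lies in $S$ with probability at most $(n/n')^j=e^{-aj}$. The average of $Z_S(a)$ over $S$ is therefore at most $Z_{\{1,\dots,n'\}}(0)$, which is the inverse of the posterior probability of $M$. By Jensen's inequality and the chain rule for entropy,

$$a\,\mathbb E|\widehat J|\le H(M\mid X)=\sum_{N=1}^{n'}\mathbb E\log(1+O^{(N)}),\tag{6.4}$$

where $O^{(N)}$ denotes the odds against a planted edge in the $N$-model.

We check uniform integrability. We have $\mathbb E(1+O^{(N)})^\theta=\mathbb E\sum_jp_{1j}^{1-\theta}$. By concavity, this can only increase if we observe row $1$ alone. Since $\mathbb E_{Q_n}W=1/n$, Jensen's inequality gives

$$\mathbb E(1+O^{(N)})^\theta\le\mathbb E_{P_n}\Big(1+\frac N{nW}\Big)^\theta,$$

which is bounded uniformly in $n$ and $N\le n'$.

We may thus apply Theorem 1.1 to each $\lfloor un\rfloor$-model, whose limit variable is $B/(us)$. The limit of $\mathbb E\log(1+O^{(\lfloor un\rfloor)})$ is zero if $us\le1$, and is bounded by (6.3) otherwise. Put $\varepsilon':=s(1+\varepsilon^{3/2})-1$. By dominated convergence,

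$$\limsup_{n\to\infty}\frac{H(M\mid X)}n\le c\int_0^{\varepsilon'}v^{-3/2}e^{-\pi\sigma/(2\sqrt v)}dv\le c\,e^{-\pi\sigma/(2\sqrt{\varepsilon'})}\le c\,e^{-\pi\sigma/(2\sqrt\varepsilon)}.$$

The last step uses $\varepsilon'=\varepsilon+O(\varepsilon^{3/2})$. The error of $\widehat J$ is $2\mathbb E|\widehat J|/n$, and $a\ge\varepsilon^{3/2}/2$. So (6.4) proves (ii). □

### 6.3. Constant likelihood ratio

Here $B=1$ and $g=G=1$. By (3.2), $\alpha=\mathbb P(Y>0)\sim2\varepsilon$. Hence $\mathcal E\le\alpha^2\le c\,\varepsilon^2$.

For the lower bound, let $\overline Y$ be $Y$ conditioned to be positive, and redefine $y:=(\mathbb E\overline Y^{1/3})^3\le1$. We have $\Phi\le|\Pi_Y|=s\alpha$. Together with (4.3), this gives

$$\phi(\Phi(t/y))\le c\,\alpha^2\min(1,t^{2/3}).$$

So $r(z)=O(\alpha^2y^z)$ for each $z\in(\frac13,\frac23)$. By (4.2), the bounds (4.4) hold for $\overline Y/y$, and $\mathbb P(\overline Y\ge cy)\ge c$ for some $c>0$. It remains to show that $y$ stays away from $0$, for then $\mathcal E\ge c\,\alpha^2$.

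Suppose that $y\to0$ along a sequence. Let $Y_*$ be a limit point of $\overline Y/y$, which is non-zero, and put $F(t):=1-\mathbb Ee^{-tY_*}$. Then $\alpha^{-2}\phi(\Phi(t/y))\to\frac12F(t)^2$.

Divide (4.2) by $\alpha^2y^z$, with $z=\frac38$, and pass to the limit. Since $\varepsilon/\alpha\to\frac12$, we obtain

$$\int_0^\infty\big(F(t)-F(t)^2\big)\,t^{-z-1}dt=0 .$$

This is impossible, because $0<F(t)<1$ for all $t>0$. This proves (iii), and Theorem 1.2 follows. □

## References

[1] Alsmeyer, G., Biggins, J.D. and Meiners, M. (2012). The functional equation of the smoothing transform. *Ann. Probab.* 40.

[2] Berestycki, J., Brunet, É. and Derrida, B. (2018). A new approach to computing the asymptotics of the position of Fisher–KPP fronts. *EPL* 122.

[3] Biggins, J.D. and Kyprianou, A.E. (2005). Fixed points of the smoothing transform: the boundary case. *Electron. J. Probab.* 10.

[4] Bordenave, C., Lelarge, M. and Salez, J. (2013). Matchings on infinite graphs. *Probab. Theory Related Fields* 157.

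[5] Chen, Z., Dhara, S. and Lonkar, A. (2026). Improved recovery of planted spanning trees and perfect matchings via noisy maximum likelihood. arXiv:2612.03335.

[6] Chertkov, M., Kroc, L., Krzakala, F., Vergassola, M. and Zdeborová, L. (2010). Inference in particle tracking experiments by passing messages between images. *Proc. Natl. Acad. Sci. USA* 107.

[7] Ding, J., Wu, Y., Xu, J. and Yang, D. (2023). The planted matching problem: sharp threshold and infinite-order phase transition. *Probab. Theory Related Fields* 187.

[8] Fan, Z., Wee, T.L.H. and Yang, K.Y. (2026). Bayesian inference of planted matchings: local posterior approximation and infinite-volume limit. arXiv:2603.08542.

[9] Gantert, N., Hu, Y. and Shi, Z. (2011). Asymptotics for the survival probability in a killed branching random walk. *Ann. Inst. H. Poincaré Probab. Statist.* 47.

[10] Heilmann, O.J. and Lieb, E.H. (1972). Theory of monomer-dimer systems. *Comm. Math. Phys.* 25.

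[11] Hu, Y. and Shi, Z. (2007). Slow movement of random walk in random environment on a regular tree. *Ann. Probab.* 35.

[12] Krasnosel'skii, M.A. (1964). *Positive Solutions of Operator Equations.* Noordhoff, Groningen.

[13] Liu, Q. (1998). Fixed points of a generalized smoothing transformation and applications to the branching random walk. *Adv. in Appl. Probab.* 30.

[14] Moharrami, M., Moore, C. and Xu, J. (2021). The planted matching problem: phase transitions and exact results. *Ann. Appl. Probab.* 31.

[15] Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19.

[16] Semerjian, G., Sicuro, G. and Zdeborová, L. (2020). Recovery thresholds in the sparse planted matching problem. *Phys. Rev. E* 102.
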